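\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\reg}{\operatorname{reg}}
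\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tN}{\widetilde N}

\begin{document}

\title[Complete homomorphisms and polarization change]
{Complete homomorphisms and the polarization change of moduli schemes of sheaves of general rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We join the moduli schemes of stable sheaves of any rank, for any two polarizations of a surface, by a single projective scheme $N$, the moduli scheme of complete homomorphisms. On $N$ the two universal families differ by elementary transforms. For large $c_2$, a virtual class on $N$ pushes forward to both fundamental classes. Across a wall with $K_X\cdot H<0$, the scheme $N$ is smooth with simple normal crossing boundary, however many Jordan--H\"older factors occur. The same holds for any two chambers of an acyclic quiver, in any characteristic. For one-sided walls, in particular in rank at most three, $N$ gives a strong factorization.
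\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective surface. Fix a rank $r>0$ and Chern classes $c_1\in\NS(X)$, $c_2\in\mathbb Z$, and put $\Delta=2rc_2-(r-1)c_1^2$. Two polarizations $H_\pm$ give two moduli schemes $M_\pm$ of semistable sheaves with these invariants. In this introduction we assume that $M_\pm$ contain no strictly semistable objects. They share the open subscheme $U$ of sheaves stable for both polarizations, which is dense in each when $\Delta$ is large. The polarization change problem asks for a moduli-theoretic resolution of this birational map on which the universal families can be compared. We construct a diagram
\begin{equation}\label{eq:roof}
M_-\ \xleftarrow{\ p_-\ }\ N\ \xrightarrow{\ p_+\ }\ M_+
\end{equation}
which does this in one step, with no condition on the rank or on the walls between $H_-$ and $H_+$.

A \emph{complete homomorphism} from $E_-$ to $E_+$ consists of two filtrations by subsheaves
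\begin{equation}\label{eq:filt}
E_-=F_0\supsetneq F_1\supsetneq\dots\supsetneq F_s=0,\qquad
0=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_s=E_+
\end{equation}
and isomorphisms $\varphi_j:A_j=F_{j-1}/F_j\to I_j/I_{j-1}$, each given up to a scalar. Thus one gives a nonzero map $E_-\to E_+$, then a nonzero map from its kernel to its cokernel, and so on until an isomorphism is reached. We call $A_1,\dots,A_s$ the \emph{pieces}. No stability condition is imposed on them.

\begin{thm}\label{thm:A}
There is a projective scheme $N$ with morphisms \eqref{eq:roof}, whose closed points are the complete homomorphisms from a member of $M_-$ to a member of $M_+$. It contains finitely many subschemes $\iota_i:D_i\hookrightarrow N$, each the zero scheme of a section of a line bundle, with the following properties.
\begin{enumerate}
\item $N\setminus\bigcup D_i=p_-^{-1}(U)=p_+^{-1}(U)$, and this maps isomorphically onto $U$.
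\item There is a virtual class $[N]^{\vir}\in\CH_d(N)$, where $d=\Delta-(r^2-1)\chi(\cO_X)+h^1(\cO_X)$. If $\Delta$ is large in terms of $X,r,c_1,H_\pm$, then $p_{\pm*}[N]^{\vir}=[M_\pm]$.
\item Suppose that universal families $\cE_\pm$ exist. There are a line bundle $\mathcal L$ on $N$ and flat families of sheaves $\cJ_i$ over $D_i$ such that, for every $\zeta\in\CH_*(N)_{\mathbb Q}$,
\begin{multline*}
\bigl(\ch(p_+^*\cE_+\otimes\mathcal L)-\ch(p_-^*\cE_-)\bigr)\cap(\zeta\times[X])\\
=\sum_i\iota_{i*}\Bigl(\ch(\cJ_i)\,\frac{1-e^{-D_i}}{D_i}\cap\bigl((D_i\cdot\zeta)\times[X]\bigr)\Bigr).
\end{multline*}
\item If $p_g(X)>0$, then $D_i\cdot[N]^{\vir}=0$ in $\CH_{d-1}(D_i)$ for every $i$.
\end{enumerate}
\end{thm}

Our main result is that $N$ is a log resolution when obstructions vanish. For $\beta\in\NS(X)_{\mathbb Q}$, recall that $(H,\beta)$-stability is defined by the polynomial $\chi(E\otimes\beta\otimes H^m)/\rk E$. By Matsuki--Wentworth \cite{MW}, a change of polarization is a chain of steps of the form $(H,\beta-\epsilon\eta)\leadsto(H,\beta+\epsilon\eta)$. The construction of $N$ applies to these twisted moduli schemes and to quivers. We consider two situations.
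\begin{itemize}
\item[(S)] $M_\pm$ are twisted moduli schemes on $X$ whose members are all $(H,\beta)$-semistable for one pair $(H,\beta)$ with $K_X\cdot H<0$.
\item[(Q)] $M_\pm$ are King's moduli schemes \cite{Ki} for an acyclic quiver, one dimension vector and any two weights, in any characteristic.
\end{itemize}

\begin{thm}\label{thm:B}
In the situations {\rm(S)} and {\rm(Q)}, $N$ is smooth and projective, and $\sum D_i$ is a simple normal crossing divisor with complement $U$. Moreover
\[
K_N=p_-^*K_{M_-}+\sum_D\bigl(-\chi(A_2,A_1)-1\bigr)D
=p_+^*K_{M_+}+\sum_D\bigl(-\chi(A_1,A_2)-1\bigr)D,
\]
where $D$ runs over the components of $\sum D_i$ and $A_1,A_2$ are the two pieces at a general point of $D$.
\end{thm}

A wall is \emph{one-sided} if, for each object destabilized there, a single Jordan--H\"older factor moves in one direction and all the others move in the opposite direction (Definition \ref{defn:one}). This is automatic in (S) when $r\le3$ and $\eta$ is general.

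\begin{thm}\label{thm:C}
In the situation {\rm(S)} or {\rm(Q)}, suppose that $M_\pm$ are separated by a one-sided wall and that $U$ is dense in both. Then each of $p_-$ and $p_+$ is a composite of blowing-ups along smooth centers.
\end{thm}

These results have limits. We do not obtain a strong factorization for walls which are not one-sided. Outside (S) and (Q), the scheme $N$ can have components contained in $\bigcup D_i$, and this is why Theorem \ref{thm:A} uses a virtual class. For a Mukai flop on a K3 surface, for example, $N$ contains the product of the two flopped projective spaces, as does Huybrechts' correspondence \cite{Hu}.

We turn to earlier work. In rank two, Ellingsrud--G\"ottsche \cite{EG} and Friedman--Qin \cite{FQ} described each step of the chain, for good walls, as a smooth blowing-up followed by a smooth blowing-down. Variation of GIT quotients \cite{DH,Th1} gives such a picture, with weights, when the stabilizers on the wall are one-dimensional. In higher rank the stabilizers are larger. Yamada \cite{Ya} and Mochizuki \cite{Mo} overcame this by adding a flag in $H^0(E)$. Yamada obtained a sequence of blowing-ups and blowing-downs between spaces which are generically flag bundles over $M_\pm$, and her paper is our starting point. The diagram \eqref{eq:roof} needs neither flags nor intermediate stability conditions. For general birational maps, weak factorization is known \cite{AKMW}, and strong factorization has recently been proved in dimension three \cite{TZ}. The independence of Donaldson-type numbers from the polarization when $p_g>0$ is due to Mochizuki \cite{Mo}. Corollary \ref{cor:pg} explains it, for large $\Delta$, by an algebraic correspondence.

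Several ingredients have appeared elsewhere. Iterated blowing-ups like those of Theorem \ref{thm:C} occur for particular moduli spaces in \cite{Be,Ma,Th2}. The term ``complete homomorphism'' is used by L.~Lafforgue \cite{La} for fiberwise complete collineations of vector bundles. Related compactifications of diagonals and of group actions appear in \cite{Sc,BDF}, and pairs of filtrations \eqref{eq:filt} underlie S-completeness \cite{AHH}. The algebra of Lemma \ref{lem:A} is the associative form of the isotropy algebra of De Concini--Procesi \cite{DP}. Obtaining smoothness from homomorphisms into degenerate matrix algebras goes back to Seshadri and Nori \cite{Se}. The passage from sheaves to modules follows \cite{CFK,ACK,BCHR}, and we use the cosections of Kiem--Li \cite{KL}. The observation on which this article rests is that a complete homomorphism is a representation with values in a flat degeneration of a matrix algebra. Its obstructions therefore lie in the groups $\Ext^2(A_j,A_l)$, and no $\Ext^1$ contributes to them.

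Section \ref{s:ch} treats complete homomorphisms of modules. Section \ref{s:moduli} constructs $N$ for sheaves. In Section \ref{s:inf} we study its infinitesimal structure, prove Theorem \ref{thm:B} and construct the virtual class. Section \ref{s:blow} compares the universal families and proves Theorem \ref{thm:C}.

\begin{notation}
The ground field $k$ is algebraically closed. It is $\mathbb C$ in statements about surfaces and arbitrary otherwise. $\Lambda$ is a finite-dimensional $k$-algebra, and $\HH^i(\Lambda,-)$ is Hochschild cohomology. We use the standard identity $\HH^i(\Lambda,\Hom_k(A,B))=\Ext^i_\Lambda(A,B)$, also for families of modules which are locally free over the base.
\end{notation}

\section{Complete homomorphisms}\label{s:ch}

Let $V_\pm$ be vector spaces of dimension $n$, and put $G=\PGL(V_-)\times\PGL(V_+)$. Let $W^\circ$ be the variety of isomorphisms $V_-\to V_+$ up to scalars. The variety $W$ of complete collineations is its closure in $\prod_i\mathbb P\Hom(\bigwedge^iV_-,\bigwedge^iV_+)$. We use the following facts; see \cite{Va} and \cite[\S6.1]{BK}.
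\begin{itemize}
\item[(W1)] $W$ is a smooth projective $G$-variety, and $W\setminus W^\circ$ is a simple normal crossing divisor $B_1+\dots+B_{n-1}$. The invariant volume form of $W^\circ$ has a pole of order $i(n-i)+1$ along $B_i$.
\item[(W2)] Choose bases and put $g_l=t_1\cdots t_{l-1}$. Then $g(t)=\diag(g_1,\dots,g_n)$ extends to a morphism $\mathbb A^{n-1}\to W$. The induced map $G\times\mathbb A^{n-1}\to W$ is smooth and surjective, and $B_i$ pulls back to $\{t_i=0\}$.
\item[(W3)] A point of $W$ is a complete homomorphism $(F_\bullet,I_\bullet,\varphi_\bullet)$ of vector spaces. It lies on $B_i$ if and only if some $F_j$ has codimension $i$. These subspaces form a subbundle $F^{(i)}\subset V_-\otimes\cO_{B_i}$.
\end{itemize}
The map $g\mapsto g^{-1}$ extends to $W$ and reverses the order of the pieces. Hence our constructions are symmetric in $+$ and $-$.

\begin{lem}\label{lem:A}
There is a unique subbundle $\cA\subset(\End V_-\times\End V_+)\otimes\cO_W$ whose fiber at $g\in W^\circ$ is $\{(a_-,a_+)\mid ga_-=a_+g\}$. It is a $G$-invariant sheaf of unital subalgebras of rank $n^2$. For $w=(F_\bullet,I_\bullet,\varphi_\bullet)$ the following hold.
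\begin{enumerate}
\item $\cA_w$ consists of the pairs such that $a_-$ preserves $F_\bullet$, $a_+$ preserves $I_\bullet$, and each $\varphi_j$ intertwines the induced maps.
\item The map $\cA_w\to\prod_j\End A_j$ is onto. Its kernel is nilpotent and has a filtration by two-sided ideals whose graded pieces are the bimodules $\Hom_k(A_j,A_l)$, $j\ne l$, each occurring once.
\item At the generic point of $B_i$, the cokernel of $\cA\to\End V_-\otimes\cO_W$ is the $\cO_{B_i}$-module $\Hom(F^{(i)},V_-/F^{(i)})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e_{lj}$ be the matrix units. Where all $t_i\neq0$, the solutions of $g(t)a_-=a_+g(t)$ have the basis
\[
\bigl(e_{lj},\,(g_l/g_j)e_{lj}\bigr)\quad(l\ge j),\qquad
\bigl((g_j/g_l)e_{lj},\,e_{lj}\bigr)\quad(l<j).
\]
These vectors are regular and linearly independent on all of $\mathbb A^{n-1}$. By (W2) and equivariance, the map from $W^\circ$ to the Grassmannian extends to $W$. Being a unital subalgebra is a closed condition.

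At any point of $\mathbb A^{n-1}$ the displayed vectors lie in the space described in (1). That space has dimension $n^2$, so (1) follows. The kernel in (2) is then the product of the algebra of maps $a_-$ with $a_-F_{j-1}\subset F_j$ and the algebra of maps $a_+$ with $a_+I_j\subset I_{j-1}$. This gives (2). Finally, (3) is read off from the basis.
\end{proof}

\begin{lem}\label{lem:chain}
There is an equivariant chain of $\cA$-modules, locally free over $\cO_W$,
\[
V_-\otimes\cO_W=V^0\subset V^1\subset\dots\subset V^{n-1}=V_+\otimes\cO_W(1),
\]
such that $J^i=V^i/V^{i-1}$ is a vector bundle on $B_i$. Here $\cO_W(1)$ comes from $\mathbb P\Hom(V_-,V_+)$.
\end{lem}

\begin{proof}
The tautological map $V_-\otimes\cO_W\to V_+\otimes\cO_W(1)$ is $\cA$-linear and identifies the generic fibers. Put
\[
V^i=\bigl(V_-\otimes\cO_W(B_1+\dots+B_i)\bigr)\cap\bigl(V_+\otimes\cO_W(1)\bigr).
\]
In the chart (W2) this has the basis $g_{\min(l,i+1)}^{-1}e_l$, $1\le l\le n$. All the assertions follow.
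\end{proof}

\begin{defn}\label{defn:N}
Let $R_\pm$ be a $\GL(V_\pm)$-invariant open subscheme of the scheme of unital algebra homomorphisms $\rho_\pm:\Lambda\to\End V_\pm$. Let $\tN\subset R_-\times R_+\times W$ be the closed subscheme on which $(\rho_-,\rho_+)$ takes values in $\cA$. We put
\[
M_\pm=[R_\pm/\PGL(V_\pm)],\qquad N=[\tN/G],\qquad D_i=[(\tN\times_WB_i)/G].
\]
We write $p_\pm:N\to M_\pm$ for the projections and $U$ for the open substack of modules belonging to both $M_-$ and $M_+$.
\end{defn}

By Lemma \ref{lem:A}(1), the $k$-points of $N$ are complete homomorphisms of $\Lambda$-modules. By construction, $\tN$ is an open subscheme of the $W$-scheme of algebra homomorphisms $\Lambda\to\cA$.

\begin{prop}\label{prop:proj}
The morphism $N\to M_-\times M_+$ is representable and projective, and $p_\pm$ identify $N\setminus\bigcup D_i$ with $U$. If every nonzero map between members of $M_+$ is an isomorphism, then $p_-^{-1}(U)=N\setminus\bigcup D_i$. The same holds with the signs exchanged.
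\end{prop}

\begin{proof}
$N$ is closed in a bundle over $M_-\times M_+$ with fiber $W$, and $W$ has a $G$-linearized ample line bundle. Over $W^\circ$ the equation of $\tN$ is $\rho_+=g\rho_-g^{-1}$, which gives the second assertion. If $E_-\in U$, the first map $E_-\to E_+$ of a complete homomorphism is a nonzero map between members of $M_+$. Under the last hypothesis it is an isomorphism, so $s=1$.
\end{proof}

When $R_\pm$ consist of stable modules, $M_\pm$ are the usual moduli schemes and $N$ is a scheme. Taking for $\Lambda$ the path algebra, we obtain $N$ in the situation (Q).

\section{Moduli theory of complete homomorphisms of sheaves}\label{s:moduli}

In this section $X$ is any smooth connected projective variety. The pieces of a complete homomorphism may be torsion sheaves, so their number is not bounded by the rank.

A \emph{partial homomorphism of length $j$} from $E_-$ to $E_+$ is a sequence of nonzero maps $\varphi_i:F_{i-1}\to Q_{i-1}$, $1\le i\le j$. Here $F_0=E_-$, $Q_0=E_+$, $F_i=\Ker\varphi_i$ and $Q_i=\Coker\varphi_i$. Up to scalars, it is a complete homomorphism when $F_j=Q_j=0$.

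\begin{lem}\label{lem:bounded}
If $E_\pm$ range over bounded families, then the lengths of partial homomorphisms are bounded. The sheaves $F_i$, $Q_i$ and the images of the $\varphi_i$ form a bounded family.
\end{lem}

\begin{proof}
We construct affine schemes of finite type $T_0\leftarrow T_1\leftarrow\cdots$ and flat families $\mathcal F_j,\cQ_j$ over $T_j$, so that every partial homomorphism of length $j$ occurs at a point of $T_j$. Boundedness provides $T_0$. Since $\cQ_{j-1}$ is flat, maps $\mathcal F_{j-1}\to\cQ_{j-1}$ are represented by a $T_{j-1}$-scheme of finite type. Remove its zero section, and take the flattening stratification of the cokernel of the universal map. Let $T_j$ be the disjoint union of a finite affine cover of the strata. The cokernel is flat over $T_j$, so the image and the kernel are flat and commute with base change.

Suppose that no $T_j$ is empty. Then $\varinjlim\cO(T_j)$ is a nonzero ring. Over one of its residue fields we obtain an infinite sequence of surjections $Q_0\to Q_1\to\cdots$ of coherent sheaves, none of them injective. This is impossible on a noetherian scheme.
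\end{proof}

Fix a very ample $\cO_X(1)$ and put $S=\bigoplus_{a\ge0}H^0(\cO_X(a))$. We measure regularity of graded modules over $\operatorname{Sym}S_1$, and put $e=\max(\reg S,1)$. For an integer $m$ put $m'=m+4e$ and
\[
\Lambda=\bigoplus_{m\le a\le b\le m'}S_{b-a},\qquad
\Phi(E)=\bigoplus_{m\le a\le m'}H^0(E(a)).
\]
Then $\Lambda$ is an algebra of triangular matrices and $\Phi(E)$ is a $\Lambda$-module. The next lemma is close to results of \cite{CFK,ACK,BCHR}. We prove it in the form we need.

\begin{lem}\label{lem:Phi}
For flat families of $m$-regular sheaves the following hold.
\begin{enumerate}
\item There are natural isomorphisms $\Ext^i_X(E,E')\simeq\Ext^i_\Lambda(\Phi E,\Phi E')$ for $i\le3$, where $\Ext$ is taken relative to the base.
\item $\Phi$ is exact, and every extension of $\Phi E$ by $\Phi E'$ comes from an extension of sheaves.
\item $\Phi$ is an open immersion of the stack of $m$-regular sheaves into the stack of $\Lambda$-modules.
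\end{enumerate}
\end{lem}

\begin{proof}
First let the base be a field. The module $\Gamma_E=\bigoplus_{a\ge m}H^0(E(a))$ has regularity at most $m$. Let $L_\bullet$ be its minimal graded free resolution over $S$, with syzygies $\Omega^j$. Then
\[
\reg\Omega^{j+1}\le\max(\reg L_j,\,\reg\Omega^j+1)\le\reg\Omega^j+e.
\]
So $L_j$ is a sum of modules $S(-a)$ with $m\le a\le m+je$. Over a noetherian local base, $\Gamma_E$ is flat and commutes with base change. Hence the resolution of its closed fiber lifts, with the same degrees.

Sheafification and truncation to the degrees $[m,m']$ are exact functors. They give natural maps from the graded group $\Ext^i_S(\Gamma_E,\Gamma_{E'})_0$ to both sides of (1). The truncations of $L_0,\dots,L_4$ are projective $\Lambda$-modules, and $H^{>0}(E'(a))=0$ for $a\ge m$. So for $i\le3$ all three groups are computed by the complex $\Hom_S(L_\bullet,\Gamma_{E'})_0$. This proves (1). Exactness of $\Phi$ follows from the same vanishing, and the rest of (2) is the case $i=1$.

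By the case $i=0$, $\Phi$ is a monomorphism of stacks. It remains to show that it is formally smooth. Let $B'\to B$ be a small extension of Artinian local rings, $E$ a family over $B$, and $V'$ a flat lift of $\Phi E$ to $B'$. The truncation of $L_2\to L_1\to L_0$ lifts to a complex of projective $\Lambda\otimes B'$-modules with cokernel $V'$. Its matrices have entries in $S\otimes B'$, so they define a complex of vector bundles on $X_{B'}$. The reduction of this complex to $B$ is exact in the middle. Hence its cokernel $E'$ is a flat lift of $E$. The natural map $V'\to\Phi E'$ is a map of flat $B'$-modules which is an isomorphism over $B$, so it is an isomorphism.
\end{proof}

Now take two quasi-compact open substacks of the stack of sheaves on $X$, with the same Hilbert polynomial. Fix $m$ so large that all the sheaves in Lemma \ref{lem:bounded} are $m$-regular. By Lemma \ref{lem:Phi}(3), the substacks have the form $[R_\pm/\GL(V_\pm)]$. We define $N$ and $D_i$ by Definition \ref{defn:N}, keeping the auxiliary choices $\cO_X(1)$ and $m$ fixed.

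\begin{prop}\label{prop:points}
The $k$-points of $N$ are the complete homomorphisms of sheaves. Their pieces are $m$-regular and correspond under $\Phi$ to the pieces of modules.
\end{prop}

\begin{proof}
Suppose that a partial homomorphism of modules of length $j-1$ comes from one of sheaves. By Lemma \ref{lem:Phi}(1), nonzero maps $\Phi F_{j-1}\to\Phi Q_{j-1}$ correspond to nonzero maps $\varphi_j:F_{j-1}\to Q_{j-1}$. The kernel, image and cokernel of $\varphi_j$ are $m$-regular, so $\Phi$ preserves them. By induction the two kinds of partial homomorphisms correspond. Since $\Phi$ kills no nonzero $m$-regular sheaf, the complete ones correspond too.
\end{proof}

Propositions \ref{prop:proj} and \ref{prop:points} give the projective scheme $N$ and prove Theorem \ref{thm:A}(1).

\section{Infinitesimal structure}\label{s:inf}

Let $x\in\tN$ be a closed point over $w\in W$, with pieces $A_1,\dots,A_s$. The homomorphism $\Lambda\to\cA_w$ makes $\cA_w$ a $\Lambda$-bimodule. By Lemma \ref{lem:A}(2), it is an iterated extension of the bimodules $\Hom_k(A_j,A_l)$, $1\le j,l\le s$.

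\begin{prop}\label{prop:smooth}
If $\Ext^2_\Lambda(A_j,A_l)=0$ for all $j,l$, then $\tN\to W$ is smooth at $x$.
\end{prop}

\begin{proof}
The hypothesis gives $\HH^2(\Lambda,\cA_w)=0$. Let $B'\to B$ be a small extension with kernel $\mathfrak a$. Suppose given a $B'$-point of $W$ and a homomorphism $\rho:\Lambda\to\cA\otimes B$ deforming $x$. Lift $\rho$ to a linear map $\rho':\Lambda\to\cA\otimes B'$. Since $\cA$ is locally free,
\[
(a,b)\longmapsto\rho'(ab)-\rho'(a)\rho'(b)
\]
is a Hochschild cocycle with values in $\cA_w\otimes\mathfrak a$. It is a coboundary, so we can change $\rho'$ to make it multiplicative. Then $\rho'(1)$ is an idempotent lifting $1$, hence equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
In (Q) all groups $\Ext^2$ vanish. In (S), the $(H,\beta)$-semistable sheaves with a given reduced Hilbert polynomial are closed under kernels and cokernels. So the pieces are $\mu_H$-semistable of one slope. Since $K_X\cdot H<0$, we get
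\[
\Ext^2_X(A_j,A_l)=\Hom(A_l,A_j\otimes K_X)^\vee=0.
\]
By Lemma \ref{lem:Phi}(1) and Proposition \ref{prop:smooth}, $\tN\to W$ is smooth in both situations. As $\tN\to N$ is a principal $G$-bundle, (W1) shows that $N$ is smooth and $\sum D_i$ is a simple normal crossing divisor.

Let $D$ be a component of $D_i$. Its general point lies on no other $D_j$, so it has two pieces, the submodule $A_2$ and the quotient $A_1$ of $E_-$. We work over the local ring of $\tN$ at the generic point of the preimage of $D$. The map $\tN\to R_-\times W$ is a map of smooth $W$-schemes and an open immersion over $W^\circ$. Its relative differential is the first arrow in
\[
0\to\Der(\Lambda,\cA)\to\Der(\Lambda,\End V_-\otimes\cO)\to\Der(\Lambda,\Hom(A_2,A_1))\to0.
\]
This sequence is exact by Lemma \ref{lem:A}(3), because $\HH^2(\Lambda,\cA)=0$ by cohomology and base change. The last term has length $i(n-i)-\chi(A_2,A_1)$, which is therefore the order of the Jacobian.

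A local generator of $K_{M_-}$, multiplied by the invariant volume form along the $G$-orbits, is a generator of $K_{R_-}$ times the invariant form of $W^\circ$. By (W1), its pullback to $\tN$ vanishes along $D$ to order
\[
i(n-i)-\chi(A_2,A_1)-\bigl(i(n-i)+1\bigr)=-\chi(A_2,A_1)-1.
\]
This is the first formula for $K_N$. The second follows by symmetry.
\end{proof}

Proposition \ref{prop:smooth} does not use stability. So the stack $N$ remains smooth when strictly semistable or even unstable objects are allowed. This gives the following application.

\begin{cor}\label{cor:nullcone}
Let $\mathfrak M$ be one of the following, in any characteristic.
\begin{enumerate}
\item The space of representations of an acyclic quiver with a given dimension vector, together with a weight for which semistable representations exist and are stable.
\item A quasi-compact open substack, containing the nonempty stable locus, of the stack of vector bundles of coprime rank and degree on a smooth projective curve.
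\end{enumerate}
Then complete homomorphisms from members of $\mathfrak M$ to stable objects form a log resolution of the unstable locus. That is, their moduli space is smooth over $k$, projective over $\mathfrak M$ and isomorphic to it over the stable locus, and the preimage of the unstable locus is a simple normal crossing divisor.
\end{cor}

\begin{proof}
Let $R_-$ consist of all members of $\mathfrak M$, and $R_+$ of the stable ones. Then $M_+$ is a projective scheme and all $\Ext^2$ vanish. Apply Propositions \ref{prop:proj} and \ref{prop:smooth}, and pull back by the smooth morphism $\mathfrak M\to M_-$.
\end{proof}

For the rest of this section we are in the situation of Theorem \ref{thm:A}. We construct the virtual class from a normal cone, as in \cite{BF,BCHR}. All constructions are $G$-equivariant. As $\tN\to N$ is a principal bundle, equivariant Chow groups of $\tN$ are Chow groups of $N$ \cite{EdG}.

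Put $C^j=\Hom_k(\Lambda^{\otimes j},\cA)$, and let $\Omega$ be the total space of $C^1$ over $W$. It is smooth, and $\tN$ is open in the zero scheme of the section
\[
\sigma(\rho)(a,b)=\rho(ab)-\rho(a)\rho(b)
\]
of $C^2$. We shrink $\Omega$ so that $\tN$ is the whole zero scheme. The Hochschild formula defines maps $\delta_\rho:C^j\to C^{j+1}$ for every linear map $\rho$. Direct expansion gives $\delta_\rho\sigma(\rho)=0$ on all of $\Omega$.

Over $\tN$ these maps form a complex. Since $X$ is a surface, Lemma \ref{lem:Phi}(1) gives $\Ext^3_\Lambda(A_j,A_l)=0$, so $C^2\to C^3\to C^4$ is exact in every fiber. Hence $\cZ=\Ker(C^2\to C^3)$ is a subbundle of $C^2|_{\tN}$. The identity $\delta_\rho\sigma=0$ shows that $\cZ$ contains both the normal cone $\mathfrak C$ of $\tN$ in $\Omega$ and the image of $d\sigma$. The vanishing of $\Ext^3$ also gives
\begin{equation}\label{eq:euler}
\rk C^0-\rk C^1+\rk\cZ=\sum_{j,l}\chi(A_j,A_l)=\chi(E_-,E_-),
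\end{equation}
and shows that the map
\begin{equation}\label{eq:onto}
\HH^2(\Lambda,\cA_w)\longrightarrow\bigoplus_j\Ext^2_X(A_j,A_j),\qquad\xi\mapsto(\xi_j),
\end{equation}
is onto.

The projection $\cA\to\End V_-\otimes\cO$, Lemma \ref{lem:Phi}(1) and the trace on $\Ext^2_X(E_-,E_-)$ define a map
\[
\tau:\cZ\to H^2(\cO_X)\otimes\cO_{\tN}.
\]
Put $\Omega_i=\Omega\times_WB_i$ and $\widetilde D_i=\tN\cap\Omega_i$. Over $\widetilde D_i$ the submodule $F^{(i)}$ comes from a flat family of sheaves, by Lemma \ref{lem:Phi}(3). So $\cA|_{B_i}\to\End F^{(i)}$ defines in the same way a map $\tau_i$ on $\cZ|_{\widetilde D_i}$. Let $\mathfrak C_i$ be the normal cone of $\widetilde D_i$ in the smooth variety $\Omega_i$.

\begin{lem}\label{lem:trace}
The maps $\tau$ and $(\tau,\tau_i)$ are surjective. The cone $\mathfrak C$ is supported in $\Ker\tau$, and $\mathfrak C_i$ is supported in $\Ker\tau\cap\Ker\tau_i$.
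\end{lem}

\begin{proof}
We first check that traces are additive. Let $0\to F\to E\to Q\to0$ be an exact sequence of $m$-regular sheaves, and let $\mathfrak p\subset\End_k\Phi E$ consist of the maps preserving $\Phi F$. Then $\mathfrak p$ is the sum of $\Hom_k(\Phi E,\Phi F)$ and $\Hom_k(\Phi Q,\Phi E)$. Their intersection $\Hom_k(\Phi Q,\Phi F)$ has $\HH^3=0$. So $\HH^2(\Lambda,\mathfrak p)$ is spanned by the images of $\Ext^2(E,F)$ and $\Ext^2(Q,E)$. On each of these, the equality $\tr_E=\tr_F+\tr_Q$ is the symmetry of the trace.

By induction $\tau(\xi)=\sum_l\tr\xi_l$, and $\tau_i(\xi)=\sum_{l>j}\tr\xi_l$ if $F^{(i)}=\Phi F_j$, where $0<j<s$. The pieces $A_1\subset E_+$ and $A_s\subset E_-$ have positive rank, so their traces are onto. Surjectivity now follows from \eqref{eq:onto}.

The statement on supports is the cone reduction of \cite{KL}, whose proof we recall. The projection to $\End V_-$ carries $\sigma$ to the analogous section on $\Hom_k(\Lambda,\End V_-)$, whose derivative is a Hochschild coboundary. Hence $\tau\circ d\sigma=0$ on $\tN$. Let $z$ be a nonzero point of $\mathfrak C$. Choose an arc through the corresponding point of the blowing-up of $\Omega$ along $\tN$, not contained in the exceptional divisor. It gives $\gamma:\Spec\mathbb C[[t]]\to\Omega$ with $\sigma(\gamma)=t^a(cz+O(t))$, where $a\ge1$ and $c\ne0$. Modulo $t^a$, the arc lies in $\tN$ and $d\sigma(\gamma')=ac\,t^{a-1}z$. Therefore $\tau(z)=0$. The same argument applies to $\tau$ and $\tau_i$ on $\Omega_i$, after trivializing $F^{(i)}$ locally on $B_i$.
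\end{proof}

\begin{defn}
$[N]^{\vir}$ is the intersection of the cycle $[\mathfrak C]$ with the zero section of the vector bundle $\Ker\tau$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:A}(2) and (4)]
We have $\dim\Omega=n^2-1+\rk C^1$ and $\dim G=2(n^2-1)$. By \eqref{eq:euler} the dimension of $[N]^{\vir}$ is
\[
\dim\Omega-\dim G-\rk\cZ+p_g=1-\chi(E_-,E_-)+p_g=d.
\]
Where $N$ is smooth of dimension $d$, the cone $\mathfrak C$ is a subbundle of the same rank as $\Ker\tau$. There $[N]^{\vir}$ is the fundamental class.

For large $\Delta$, the schemes $M_\pm$ are irreducible and generically smooth of dimension $d$, and $U\ne\emptyset$; see \cite[Theorems 9.3.3, 9.4.3 and the proof of 4.C.7]{HL}. (These results are stated with fixed determinant, which suffices because the determinant map is an \'etale locally trivial fibration over a component of the Picard scheme.) Thus $p_{\pm*}[N]^{\vir}$ is a multiple of $[M_\pm]$. Restricting to the smooth locus of $U$ and using Theorem \ref{thm:A}(1), we see that the multiple is one. This proves (2).

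On the deformation of $\Omega$ to the normal cone, consider the principal divisor $\mathfrak C$ and the pullback of $B_i$. As a cycle, the latter is the deformation of $\Omega_i$ to $\mathfrak C_i$ plus components contained in $\mathfrak C$. Intersection with a principal divisor kills the components it contains. Commutativity of intersections with divisors \cite[Theorem 2.4]{Fu} therefore gives $B_i\cdot[\mathfrak C]=[\mathfrak C_i]$ in the Chow group of $\mathfrak C|_{\widetilde D_i}$.

So $D_i\cdot[N]^{\vir}$ is the intersection of $[\mathfrak C_i]$ with the zero section of $\Ker\tau$. By Lemma \ref{lem:trace}, $\mathfrak C_i$ is supported in a subbundle whose quotient is trivial of rank $p_g$. If $p_g>0$, the top Chern class of this quotient is zero, and (4) follows.
\end{proof}

\section{Blowing-up construction}\label{s:blow}

We first show that the two universal families differ by one elementary transform along each $D_i$.

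\begin{proof}[Proof of Theorem \ref{thm:A}(3)]
Apply Lemma \ref{lem:chain} to the vector bundles $\Phi\cE_\pm$ and pull back to $N$. We obtain families of $\Lambda$-modules $V^i$ over $N$ and $J^i$ over $D_i$. There are maps $V^{i-1}\to V^i\to V^{i-1}(D_i)$ whose composites in either order are multiplication by the equation of $D_i$. Over $D_i$ there are exact sequences of families
\begin{equation}\label{eq:two}
\begin{gathered}
0\to\bar J^i\to V^i|_{D_i}\to J^i\to0,\\
0\to J^i(-D_i)\to V^{i-1}|_{D_i}\to\bar J^i\to0.
\end{gathered}
\end{equation}
Each fiber of each of these families is an $\cA_w$-module. By Lemma \ref{lem:A}(2) it is an iterated extension of the pieces. By Lemma \ref{lem:Phi}, all these families, maps and exact sequences come from flat families of sheaves. We write $\cE^i$ and $\cJ_i$ for those corresponding to $V^i$ and $J^i$. Then $\cE^0=p_-^*\cE_-$ and $\cE^{n-1}=p_+^*\cE_+\otimes\mathcal L$, where $\mathcal L$ comes from $\cO_W(1)$. Since $X$ is smooth, these families have finite locally free resolutions.

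It suffices to show that $\ch\cE^i-\ch\cE^{i-1}$ contributes the $i$-th summand when $\zeta$ is the class of an integral subscheme $\Gamma\subset N$. If $\Gamma\subset D_i$, then \eqref{eq:two} gives $\ch\cE^i-\ch\cE^{i-1}=\ch(\cJ_i)(1-e^{-D_i})$ over $\Gamma$, as required. Otherwise $D_i\cap\Gamma$ is a Cartier divisor on $\Gamma$. Over $\Gamma$, the map $\cE^{i-1}\to\cE^i$ is then injective, and its cokernel is killed by the equation of $D_i$. By \eqref{eq:two} this cokernel is $\cJ_i|_{D_i\cap\Gamma}$. The formula is now Riemann--Roch for the embedding of a Cartier divisor \cite[Corollary 18.1.2]{Fu}.
\end{proof}

Put $\kappa(\cE)=\ch(\cE)\exp(-c_1(\cE)/r)$. It does not change when $\cE$ is twisted by a line bundle.

\begin{cor}\label{cor:pg}
Suppose that $p_g(X)>0$, that $\Delta$ is large and that $\cE_\pm$ exist. Let $P(\cE_\pm)$ be a fixed polynomial in the components of the $l$ pullbacks of $\kappa(\cE_\pm)$ to $M_\pm\times X^l$. Then the correspondence $\gamma=(p_-,p_+)_*[N]^{\vir}$ projects to $[M_\pm]$ and satisfies
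\[
P(\cE_-)\cap(\gamma\times[X^l])=P(\cE_+)\cap(\gamma\times[X^l])
\]
in $\CH_*(M_-\times M_+\times X^l)_{\mathbb Q}$. In particular, the classes $P(\cE_\pm)\cap[M_\pm\times X^l]$ have the same image in $\CH_*(X^l)_{\mathbb Q}$.
\end{cor}

\begin{proof}
The operators which annihilate $[N]^{\vir}\times[X^l]$ form an ideal. By Theorem \ref{thm:A}(3) and (4), it contains every component of every pullback of $\ch\cE^{n-1}-\ch\cE^0$. So it contains $P(\cE_+)-P(\cE_-)$. Now push forward and use Theorem \ref{thm:A}(2).
\end{proof}

We return to (S) and (Q), and assume that $M_\pm$ lie on the two sides of one wall. In (S) this means that they are defined by $(H,\beta\pm\epsilon\eta)$ with $0<\epsilon\ll1$. We let $\mathsf C$ be the category of $(H,\beta)$-semistable sheaves with the given reduced Hilbert polynomial, and put
\[
\theta(F)=\bigl(r\,c_1(F)-\rk(F)\,c_1\bigr)\cdot\eta.
\]
In (Q) it means that the weights are $\theta_0\pm\epsilon\theta$. We let $\mathsf C$ be the category of $\theta_0$-semistable representations, and let $\Phi$ be the identity.

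In both cases $\mathsf C$ is an abelian category of finite length on which $\Ext^2$ vanishes. An object of $\mathsf C$ with the given invariants lies in $M_\pm$ if and only if $\pm\theta(F)<0$ for every nonzero proper subobject $F$.

\begin{defn}\label{defn:one}
The wall is \emph{one-sided} if, for each $E\in M_-\cup M_+$ which is not simple in $\mathsf C$, the function $\theta$ is nonzero on every Jordan--H\"older factor of $E$ and one of the following holds:
\begin{itemize}
\item[(I)] exactly one factor, counted with multiplicity, has $\theta>0$;
\item[(II)] exactly one factor, counted with multiplicity, has $\theta<0$.
\end{itemize}
We denote that factor by $T$. When both conditions hold, we use (I).
\end{defn}

Suppose that $r\le3$ in (S). There are at most three factors, so the wall is one-sided as soon as $\theta$ vanishes on none of them. Only finitely many classes of factors occur. So this holds for general $\eta$, unless some proper factor $F$ has $r\,c_1(F)=\rk(F)\,c_1$. In that case there is such a factor $L$ of rank one, and $L^{\oplus r}$ is strictly semistable on both sides, which we have excluded.

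\begin{proof}[Proof of Theorem \ref{thm:C}]
By symmetry it suffices to treat $p_-$. Universal families exist \'etale locally and are unique up to line bundles, which is enough for what follows.

Let $E\in\mathsf C$ have the same Jordan--H\"older factors as a member of $M_-$. Let $h(E)\ge0$ be the maximum of $\theta$ on its subobjects. Then $h(E)=0$ if and only if $E\in M_+$. If $h(E)>0$, the maximum is attained at a unique subobject $F$, and we put $Q=E/F$. In case (I), $F$ is the smallest subobject having $T$ as a factor. In case (II), it is the largest subobject not having $T$ as a factor. In either case $\Hom(F,Q)=0$.

We consider smooth projective schemes $Y$, containing $U$ as a dense open set, with a flat family $\cE$ of such objects extending the universal family over $U$. At each point $y$ whose fiber $E$ has $h(E)>0$, we require the following of the Kodaira--Spencer map:
\begin{equation}\label{eq:versal}
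\begin{aligned}
&T_yY\to\Ext^1(E,Q)\ \text{ is onto in case (I)},\\
&T_yY\to\Ext^1(F,E)\ \text{ is onto in case (II)}.
\end{aligned}
\end{equation}
This holds for $Y=M_-$, because $T_yM_-=\Ext^1(E,E)$ and $\Ext^2=0$.

\smallskip
\emph{Step 1: the center.}
Suppose that the maximum $h_0$ of $h$ on $Y$ is positive. Let $Z$ be the relative Quot scheme of subobjects with $\theta=h_0$. It is proper over $Y$, injective by the uniqueness of $F$, and unramified because $\Hom(F,Q)=0$. So $Z$ is a closed subscheme of $Y$, disjoint from $U$.

By the deformation theory of Quot schemes \cite[\S2.2]{HL}, $Z$ is formally cut out by $\dim\Ext^1(F,Q)$ equations, and $T_yZ$ is the kernel of $T_yY\to\Ext^1(F,Q)$. This map is onto by \eqref{eq:versal}. Hence $Z$ is smooth, with normal space $\Ext^1(F,Q)$.

\smallskip
\emph{Step 2: the elementary transform.}
Let $Y'\to Y$ be the blowing-up along $Z$, with exceptional divisor $\Theta$. Let $\cQ$ be the universal quotient over $Z$, and put $\cE'=\Ker(\cE_{Y'}\to\cQ_\Theta)$. This is a flat family. Its fiber at $y'=[\xi]\in\mathbb P\Ext^1(F,Q)\subset\Theta$ is an extension
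\[
0\to Q\to E'\to F\to0
\]
whose class is a nonzero multiple of $\xi$; see \cite[Appendix]{Fr}.

Let $F''\subset E'$ be a subobject. Then $\theta(F''\cap Q)\le0$, with equality only if $F''\cap Q=0$. The image of $F''$ in $F$ has $\theta\le h_0$, with equality only if it is all of $F$. Since the extension does not split, $\theta(F'')<h_0$. So the maximum of $h$ on $Y'$ is less than $h_0$.

\smallskip
\emph{Step 3: $(Y',\cE')$ satisfies \eqref{eq:versal}.}
Only points $y'\in\Theta$ with $h(E')>0$ need checking. Let $F'\subset E'$ be the subobject maximizing $\theta$, and put $Q'=E'/F'$.

In case (I), the image of $F'$ in $F$ has $T$ as a factor, so it equals $F$. Hence $Q\to Q'$ is onto. Consider the exact sequence
\[
\Ext^1(F,Q')\to\Ext^1(E',Q')\to\Ext^1(Q,Q').
\]
Vectors tangent to the fiber of $\Theta\to Z$ vary $\xi$ in $\Ext^1(F,Q)$, and this group maps onto $\Ext^1(F,Q')$. So the image of $T_{y'}\Theta$ in the middle term contains the image of the first term.

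Since $\Hom(F,Q)=0$, the kernel of $\Ext^1(E,Q)\to\Ext^1(F,Q)$ is $\Ext^1(Q,Q)$. So \eqref{eq:versal} shows that the Kodaira--Spencer map $T_yZ\to\Ext^1(Q,Q)$ of $\cQ$ is onto. Now $\cQ_\Theta(-\Theta)$ is a subfamily of $\cE'|_\Theta$. Hence the map from $T_{y'}\Theta$ to the last term is the composite of the surjections
\[
T_{y'}\Theta\to T_yZ\to\Ext^1(Q,Q)\to\Ext^1(Q,Q').
\]
Therefore $T_{y'}\Theta$ maps onto $\Ext^1(E',Q')$.

Case (II) is dual. Every nonzero subobject of $Q$ has $T$ as a factor, so $F'\to F$ is injective. One uses the exact sequence
\[
\Ext^1(F',Q)\to\Ext^1(F',E')\to\Ext^1(F',F)
\]
and the surjections $\Ext^1(F,Q)\to\Ext^1(F',Q)$ and $T_yZ\to\Ext^1(F,F)\to\Ext^1(F',F)$.

\smallskip
As $h$ takes finitely many values, repeating these steps gives blowing-ups along smooth centers
\[
Y_\mu\to\dots\to Y_1\to Y_0=M_-
\]
and a family over $Y_\mu$ all of whose members lie in $M_+$. In (S) we take $m$ large enough for the finitely many families used to be $m$-regular. It remains to identify $Y_\mu$ with $N$.

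\smallskip
\emph{Step 4: the rational map $f:Y_\mu\dashrightarrow N$ is a morphism.}
Let $\cO$ be the strict henselization of $Y_\mu$ at a closed point $y$. Number by $a=1,\dots,l$ the steps whose centers contain the image of $y$. Let $u_a\in\cO$ be an equation of the pulled-back exceptional divisor of step $a$. Let $F_a$ and $Q_a$ be the subobject and quotient used there, and put $n_a=\dim\Phi Q_a$. Applying $\Phi$ to the successive families gives free $\cO$-modules $V_0\supset\dots\supset V_l$ of rank $n$, with $V_{a-1}/V_a$ free of rank $n_a$ over $\cO/u_a$. We claim that $V_0$ has a basis $e_1,\dots,e_n$ such that
\begin{equation}\label{eq:diag}
V_l=\bigoplus_j\cO\,b_je_j,\qquad b_j=\prod_{a:\ j\le n_a}u_a.
\end{equation}

In case (I), Step 3 gives surjections $Q_a\to Q_{a+1}$. They are not isomorphisms, because $\theta(Q_a)\ne\theta(Q_{a+1})$. So $n_1>n_2>\cdots$. Put $n_0=n$. Suppose inductively that \eqref{eq:diag} holds for the first $a$ steps, with basis $f_j=b_je_j$ of $V_a$. If $a>0$, suppose also that $f_1,\dots,f_{n_a}$ span the kernel $\Phi Q_a$ of $V_a\otimes k\to V_{a-1}\otimes k$.

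By Nakayama's lemma, $f_1,\dots,f_{n_a}$ generate $V_a/V_{a+1}$. Transform them by an element of $\GL_{n_a}(\cO)$, and add combinations of them to the other $f_j$. In this way we arrange that $f_1,\dots,f_{n_{a+1}}$ map to a basis of $V_a/V_{a+1}$ and that the remaining $f_j$ map to zero. Since $b_1=\dots=b_{n_a}$ is divisible by every $b_j$, these operations come from a change of basis of $V_0$. Multiplying the first $n_{a+1}$ vectors by $u_{a+1}$ gives a basis of $V_{a+1}$ with both inductive properties. This proves \eqref{eq:diag} in case (I).

In case (II), apply the same argument to the chain $u_1\cdots u_aV_a^\vee\subset V_0^\vee$, using the injections $F_{a+1}\to F_a$. This again gives \eqref{eq:diag}, now with $n_1<n_2<\cdots$.

By \eqref{eq:diag}, the generic isomorphism from $V_0$ to $V_l$ is, up to a scalar, $\diag(b_1/b_j)$. This is the matrix $g(t)$ of (W2), with $t_{n_a}=u_a$ and all other $t_i=1$. So it extends to an $\cO$-point of $W$. The closed condition defining $\tN$ holds generically, hence everywhere. Thus $f$ is a morphism.

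\smallskip
\emph{Step 5: $f$ is an isomorphism.}
Let $\Theta_{\nu,i}$ be the pullback to $Y_\mu$ of the part of the $\nu$-th exceptional divisor on which $\dim\Phi Q=i$. By Step 4 we have $f^*D_i=\sum_\nu\Theta_{\nu,i}$. The summands are pairwise disjoint, since the $n_a$ are distinct.

Suppose that $f$ contracts an irreducible curve $\Gamma$. For each $i$, either $\Gamma$ misses $f^{-1}(D_i)$, or it lies in one $\Theta_{\nu,i}$ and misses the others. Since $f^*D_i\cdot\Gamma=0$, we get $\Theta_{\nu,i}\cdot\Gamma=0$ for all $\nu$ and $i$. The curve $\Gamma$ maps to a point of $Y_0$, and the negative of the exceptional divisor is relatively ample for $Y_\nu\to Y_{\nu-1}$. By induction $\Gamma$ maps to a point of every $Y_\nu$, which is absurd for $\nu=\mu$.

So $f$ is finite and birational. As $N$ is smooth by Theorem \ref{thm:B}, $f$ is an isomorphism.
\end{proof}

\end{document}
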